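\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\Vs}{\mathcal{V}_{\mathrm s}}
\newcommand{\Vu}{\mathcal{V}_{\mathrm u}}
\newcommand{\Xs}{X_{\mathrm s}}
\newcommand{\Xu}{X_{\mathrm u}}
\newcommand{\ps}{\pi_{\mathrm s}}
\newcommand{\pu}{\pi_{\mathrm u}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
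\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eee}{\mathrm e}
\newcommand{\ud}{\mathrm{\,d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title[Exponential dichotomies of arbitrary rank]{Lyapunov-type characterisation of exponential dichotomies of arbitrary rank, with an application to the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise exponential dichotomies of linear dynamical systems in Banach spaces by a pair of Lyapunov functionals, with no restriction on the dimensions of the stable and unstable subspaces. Given the functionals, a dichotomy exists if and only if the associated cones are transversal over time windows of a fixed length and the stable subspace is complemented. We also extend the one-step criterion of Chen and Jendrej to infinitely many unstable directions, and find the optimal condition on its constants. For differential equations with bounded coefficients, time-independent functionals yield a dichotomy with no further hypothesis. As an application, we treat the Klein-Gordon equation with infinitely many moving potentials.
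\end{abstract}

\maketitle

\section{Introduction}
\subsection{Exponential dichotomies}
Let $X$ be a real Banach space and let
\begin{equation}\label{eq:sys}
v_{n+1}=B_nv_n,\qquad n\ge0,\quad B_n\in\scrL(X),
\end{equation}
be a linear dynamical system. Roughly speaking, it has an \emph{exponential dichotomy} if every solution is the sum of a part growing at most like $a^n$ and a part growing at least like $b^n$, where $0<a<b$, uniformly with respect to the initial time. A natural way of detecting this is to find two energies $I_n^-$ and $I_n^+$ which together control the norm, the first growing slowly and the second growing fast.

In infinite dimension, such energies are not enough. Take $X=\ell^2$ and let $B_n$ multiply the $j$-th coordinate by $\frac12$ if $n<j$, and by $2$ if $n\ge j$. The functionals
\[
I_n^\pm(v):=\big\|\big(2^{\pm(n-j)-|n-j|}v^j\big)_j\big\|_{\ell^2}
\]
satisfy $I_{n+1}^\pm(B_nv)=2^{\pm1}I_n^\pm(v)$, and their sum is equivalent to the norm. Every non-zero solution eventually grows, but it can first decay for an arbitrarily long time, so there is no dichotomy. Examples of this kind are well known, see \cite{MS} and \cite[Example 1]{D1}.

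For this reason, the known criteria use additional structure. The classical ones, due to Massera and Sch\"affer \cite{MS} and Coppel \cite{Coppel}, concern stable subspaces of finite codimension. So do the recent characterisations on the positive half-line by Dragi\v cevi\'c \cite{D1,D2}, for systems of bounded growth. Barreira, Dragi\v cevi\'c and Valls \cite{BDV,BDV2} work with quadratic forms on Hilbert spaces. The cone criterion of hyperbolic dynamics \cite[Chapter 6]{KH} and its infinite-dimensional versions, such as \cite{DChen}, start from a given linear splitting. The finite-time criteria of Henry \cite[Section 7.6]{Henry}, Palmer \cite{Palmer}, and Ducrot, Magal and Seydi \cite{DMS} likewise assume that projections are available.

Our starting point is the theorem of Chen and Jendrej \cite[Theorem 1]{CJ}, which allows any Banach space, nonlinear functionals, and operators that are neither invertible nor uniformly bounded. It requires that there be finitely many unstable directions. It also requires a gap between the apertures of two cones, and the authors note that their condition on this gap is not optimal.

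In this paper we remove the restriction on the dimension and determine the optimal gap. More generally, we identify exactly what has to be added to the Lyapunov inequalities in order to obtain a dichotomy. The main condition is a transversality property of the cones, reminiscent of the role of transversality in Ma\~n\'e's work on quasi-Anosov diffeomorphisms \cite{Mane}.

\subsection{Statement of the results}
We write $B(m,n):=B_{m-1}\cdots B_n$ and $B(n,n):=\Id$.

\begin{definition}\label{def:dich}
The system \eqref{eq:sys} has an \emph{exponential dichotomy} with values $0<a<b$ if there are $n_0$, $C$ and decompositions $X=\Xs(n)\oplus\Xu(n)$, with projections $\ps(n)$ and $\pu(n)$, such that for $n_0\le n\le m$:
\begin{enumerate}
\item $B(m,n)\ps(n)=\ps(m)B(m,n)$ and $\|\ps(n)\|+\|\pu(n)\|\le C$,
\item $\|B(m,n)v\|\le Ca^{m-n}\|v\|$ for $v\in\Xs(n)$,
\item $B(m,n)\Xu(n)=\Xu(m)$, and $\|v\|\le Cb^{n-m}\|B(m,n)v\|$ for $v\in\Xu(n)$.
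\end{enumerate}
\end{definition}
The stable subspace is then necessarily
\[
\Xs(n)=\Big\{v\in X:\ \sup_{m\ge n}\,(ab)^{-m/2}\|B(m,n)v\|<\infty\Big\},
\]
and we use this formula as the definition of $\Xs(n)$ for an arbitrary system.

Following \cite{CJ}, we consider functionals $I_n^\pm:X\to[0,\infty)$ and the cones
\[
\Vs(c,n):=\{v:I_n^+(v)\le cI_n^-(v)\},\qquad \Vu(c,n):=\{v:I_n^+(v)\ge cI_n^-(v)\}.
\]
We assume that for some $c_1\in(0,1]$, $c_3,c_4>0$ and $0<a<b$,
\begin{align}
&c_1\|v\|\le I_n^-(v)+I_n^+(v)\le c_1^{-1}\|v\|,\label{eq:norm}\\
&I_{n+1}^-(B_nv)\le aI_n^-(v)\quad\text{if }B_nv\in\Vs(c_3,n+1),\label{eq:Im}\\
&I_{n+1}^+(B_nv)\ge bI_n^+(v)\quad\text{if }v\in\Vu(c_4,n).\label{eq:Ip}
\end{align}
No convexity, continuity or homogeneity of $I_n^\pm$ is required. For an integer $N\ge1$, set
\[
\cU_N(n):=B(n,n-N)\Vu(c_3,n-N),\qquad \cS_N(n):=B(n+N,n)^{-1}\Vs(c_3,n+N).
\]
These are the vectors which have been unstable during the last $N$ steps, and those which will be stable during the next $N$ steps. Finally, let
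\[
C_0:=c_1^{-2}\max(1+c_3,\,1+c_4^{-1}).
\]

\begin{definition}
The cones are \emph{$(N,D)$-transversal} at time $n\ge N$ if every $w\in X$ can be written as
\begin{equation}\label{eq:trans}
w=u+e,\qquad u\in\cU_N(n),\quad e\in\cS_N(n),\quad \|u\|+\|e\|\le D\|w\|.
\end{equation}
The pair $(N,D)$ is \emph{admissible} if $D\ge1$ and $8C_0^2D^2(a/b)^{N/2}\le1$.
\end{definition}
The vectors $u$ and $e$ need not be unique, nor depend linearly on $w$.

\begin{mainthm}\label{thm:char}
Assume \eqref{eq:norm}--\eqref{eq:Ip} with $c_4\le c_3$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item The system \eqref{eq:sys} has an exponential dichotomy with values $a$ and $b$.
\item For some admissible $(N,D)$ and some $n_1$, the cones are $(N,D)$-transversal at all times $n\ge n_1+N$, and the closed subspace $\Xs(n_1)$ is complemented in $X$.
\item For some admissible $(N,D)$ and some $n_1$, the cones are $(N,D)$-transversal at all times $n\ge n_1+N$, and \eqref{eq:trans} holds at $n=n_1$ with $\cU_N(n)$ replaced by a closed linear subspace $F\subset\Vu(c_3,n_1)$.
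\end{enumerate}
\end{mainthm}

We say that the cones are \emph{separated} if there is $D_0$ such that
\begin{equation}\label{eq:sep}
\|u\|+\|e\|\le D_0\|u+e\|\qquad\text{for all }n,\ u\in\Vu(c_3,n),\ e\in\Vs(c_4,n).
\end{equation}
This holds, for instance, if $I_n^\pm$ are seminorms and $c_4<c_3$: compare the values at $-u$ and $e$ of the uniformly Lipschitz function $I_n^+-c_4I_n^-$.

\begin{corollary}\label{cor:hilbert}
In Theorem~\ref{thm:char}, suppose that the cones are separated or that $\sup_n\|B_n\|<\infty$. Then the norm bound in \eqref{eq:trans} can be omitted, and $N$ can be fixed in advance in terms of $c_1,c_3,c_4,a,b$ and either $D_0$ or $\sup_n\|B_n\|$. If moreover $X$ is a Hilbert space, then the dichotomy exists if and only if
\[
X=B(n,n-N)\Vu(c_3,n-N)+B(n+N,n)^{-1}\Vs(c_3,n+N)\qquad\text{for all large }n.
\]
\end{corollary}

\begin{remark}
In a general Banach space, transversality alone does not suffice, see Proposition~\ref{prop:compl}. The length of an admissible window is of order $1/\log(b/a)$ as $b/a\to1$, and this order is optimal, see Proposition~\ref{prop:window}.
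\end{remark}

When $I_n^+$ is comparable to the norm of a linear map, a single step can replace the window. Assume that there are $c_2\in(0,1]$, Banach spaces $Y_n$, operators $\alpha_n\in\scrL(X,Y_n)$ and linear subspaces $F_n\subset X$ such that for all $n$
\begin{gather}
c_2\|\alpha_nv\|\le I_n^+(v)\le c_2^{-1}\|\alpha_nv\|,\label{eq:alpha}\\
F_n\subset\Vu(c_3,n),\qquad \alpha_nF_n=Y_n,\qquad \alpha_{n+1}B_nF_n=Y_{n+1}.\label{eq:onto}
\end{gather}
No relation between $F_n$ and $F_{n+1}$ is assumed. We denote $\sigma(c):=c/(1+c)$.

\begin{mainthm}\label{thm:step}
Assume \eqref{eq:norm}--\eqref{eq:Ip}, \eqref{eq:alpha}, \eqref{eq:onto} and one of the following:
\begin{enumerate}[(a)]
\item $\sigma(c_4)<(c_1c_2)^2\sigma(c_3)$,
\item $\sigma(c_4)\le(c_1c_2)^2\sigma(c_3)$ and $\sup_n\|B_n\|<\infty$,
\item $c_4\le c_3$, $\sup_n\|B_n\|<\infty$ and $\dim Y_n<\infty$ for all $n$.
\end{enumerate}
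Then \eqref{eq:sys} has an exponential dichotomy with values $a$ and $b$, with $n_0=0$. Moreover, $\Xs(n)\subset\Vs(c_4,n)$, and $\alpha_n$ maps $\Xu(n)=B(n,0)F_0$ isomorphically onto $Y_n$.

In each of the three cases the inequality is optimal. For any $c_1,c_2\in(0,1]$ and $c_3,c_4>0$ violating it, and any $0<a<b$, there is a system which satisfies all the other assumptions, with continuous homogeneous functionals, and has no exponential dichotomy with values $a$ and $b$.
\end{mainthm}

\begin{remark}
In \cite[Theorem 1]{CJ}, $Y_n$ is $\bR^K$ with the maximum norm, $\dim F_n=K$, and $c_4<\frac13(c_1c_2)^2\sigma(c_3)$. Both equalities in \eqref{eq:onto} then follow from injectivity, so that theorem is contained in case (a). In infinite dimension the last equality cannot be dropped: take $X=\ell^2$, $I_n^+=\|\cdot\|$, $I_n^-=0$, and let $B_n$ be $b$ times the right shift.
\end{remark}

\begin{remark}
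Every dichotomy is detected by these theorems. By \cite[Proposition 1.6]{CJ}, a dichotomy yields seminorms $I_n^+$ and $I_n^-$, with kernels $\Xs(n)$ and $\Xu(n)$, which satisfy \eqref{eq:norm} and satisfy the inequalities in \eqref{eq:Im}, \eqref{eq:Ip} for all $v$. The assumptions of Theorem~\ref{thm:step}(a) then hold for $n\ge n_0$, with $\alpha_n=\pu(n)$, $F_n=Y_n=\Xu(n)$ normed by $I_n^+$, and $c_4$ small.
\end{remark}

Theorem~\ref{thm:char} is also valid in continuous time and for \emph{backward} systems
\begin{equation}\label{eq:back}
v_{n-1}=A_nv_n,\qquad n\ge1,\quad A_n\in\scrL(X),
\end{equation}
with the definitions given in Section~\ref{ssec:cones}. For such systems, \eqref{eq:Im} and \eqref{eq:Ip} are imposed on the pairs $(A_{n+1}v,v)$ in place of $(v,B_nv)$. The next result extends \cite[Theorem 2]{CJ}, where the names of $c_3$ and $c_4$ are exchanged.

\begin{mainthm}\label{thm:back}
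Let \eqref{eq:back} satisfy \eqref{eq:norm}--\eqref{eq:Ip}, and let \eqref{eq:alpha} hold with $I_n^-$ in place of $I_n^+$. Suppose that for each $n\ge1$ the cone $\Vs(c_4,n)$ contains a linear subspace $E_n$ with $\alpha_nE_n=Y_n$ and $\alpha_{n-1}A_nE_n=Y_{n-1}$. If $1+c_4<(c_1c_2)^2(1+c_3)$, then \eqref{eq:back} has an exponential dichotomy with values $a$ and $b$, with $n_0=0$. Each $\Xs(n)$ is contained in $\Vs(c_4,n)$ and isomorphic to $Y_0$.
\end{mainthm}

Finally, in one natural situation the Lyapunov inequalities suffice by themselves. Their continuous-time form is that, for all solutions and all $s<t$,
\begin{align}
I_t^-(v(t))&\le a^{t-s}I_s^-(v(s))\quad\text{if }v(t)\in\Vs(c_3,t),\label{eq:Lm}\\
I_t^+(v(t))&\ge b^{t-s}I_s^+(v(s))\quad\text{if }v(s)\in\Vu(c_4,s).\label{eq:Lp}
\end{align}
They can be deduced from differential inequalities, see Lemma~\ref{lem:cont}.

\begin{mainthm}\label{thm:ode}
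Let $A:[0,\infty)\to\scrL(X)$ be bounded and strongly continuous. If the equation $v'=A(t)v$ admits time-independent functionals $I^\pm$ satisfying \eqref{eq:norm}, \eqref{eq:Lm} and \eqref{eq:Lp} with $c_4\le c_3$, then it has an exponential dichotomy on $[0,\infty)$ with values $a$ and $b$.
\end{mainthm}

Here the cones are not assumed to contain any linear subspace. The result can be seen as a non-autonomous, non-quadratic version, in Banach spaces, of the inertia theorem of Daleckii and Krein \cite[Chapter I]{DK}. It fails for time-dependent functionals and for unbounded generators, see Section~\ref{ssec:ex-cont}.

\subsection{Applications in PDE}
In Section~\ref{sec:kg} we construct a dichotomy for the Klein-Gordon equation with infinitely many well-separated potentials, moving at different sub-light velocities with small accelerations. Each potential contributes unstable directions, so both subspaces have infinite dimension. Finitely many potentials were considered in \cite[Section 4]{CJ}, under a smallness condition depending on their number. Our condition does not depend on it.

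\section{Constructions of exponential dichotomies}
\subsection{Solutions and invariant cones}\label{ssec:cones}
We treat all types of systems together. Time runs through $\{0,1,\ldots\}$ or $[0,\infty)$. A forward system is given by evolution operators $T(t,s)\in\scrL(X)$, $s\le t$, and a \emph{solution} on an interval is a function such that $v(t)=T(t,s)v(s)$ there. A backward system is given by evolution operators $S(s,t)\in\scrL(X)$, and its solutions satisfy $v(s)=S(s,t)v(t)$. In both cases, linear combinations, pointwise limits and concatenations of solutions are solutions.

In this language, the definitions of a dichotomy in \cite{CJ} read as follows. From some time on, $X=\Xs(t)\oplus\Xu(t)$, with uniformly bounded projections which map solutions to solutions. Every vector of $\Xs(s)$ is the initial value of a solution on $[s,t]$ staying in $\Xs$, and all such solutions satisfy $\|v(t)\|\le Ca^{t-s}\|v(s)\|$. Every vector of $\Xu(t)$ is the final value of a solution on $[s,t]$ staying in $\Xu$, and all such solutions satisfy $\|v(s)\|\le Cb^{s-t}\|v(t)\|$.

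Throughout this section we assume \eqref{eq:norm}, $c_4\le c_3$, and either \eqref{eq:Im}--\eqref{eq:Ip} or \eqref{eq:Lm}--\eqref{eq:Lp}. The set $\cU_N(t)$ consists of the final values of solutions on $[t-N,t]$ starting in $\Vu(c_3,t-N)$. The set $\cS_N(t)$ consists of the initial values of solutions on $[t,t+N]$ ending in $\Vs(c_3,t+N)$. The first lemma is essentially taken from \cite{CJ}.

\begin{lemma}\label{lem:inv}
Let $v$ be a solution on $[s,t]$ and let $c\in[c_4,c_3]$. If $v(s)\in\Vu(c,s)$, then $v(t)\in\Vu(c,t)$. If $v(t)\in\Vs(c,t)$, then $v(s)\in\Vs(c,s)$. Moreover,
\begin{align}
\|v(t)\|&\le C_0a^{t-s}\|v(s)\|\quad\text{if }v(t)\in\Vs(c_3,t),\label{eq:es}\\
\|v(s)\|&\le C_0b^{s-t}\|v(t)\|\quad\text{if }v(s)\in\Vu(c_4,s).\label{eq:eu}
\end{align}
\end{lemma}
\begin{proof}
Let $s<t$, and in discrete time take first $t=s+1$. If both $v(s)\in\Vu(c,s)$ and $v(t)\in\Vs(c,t)$, then
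\[
b^{t-s}I_s^+(v(s))\le I_t^+(v(t))\le cI_t^-(v(t))\le ca^{t-s}I_s^-(v(s))\le a^{t-s}I_s^+(v(s)).
\]
Hence all the terms vanish and $v(s)=v(t)=0$. The two cones cover $X$ and contain $0$, so the invariance follows. In discrete time, iteration now gives the invariance, as well as \eqref{eq:Lm} and \eqref{eq:Lp}, for all $s<t$. Finally, \eqref{eq:es} and \eqref{eq:eu} follow from \eqref{eq:norm}, because $c_1\|w\|\le(1+c_3)I_t^-(w)$ on $\Vs(c_3,t)$ and $c_1\|w\|\le(1+c_4^{-1})I_s^+(w)$ on $\Vu(c_4,s)$.
\end{proof}

We use the weighted norms $|w|_t:=(ab)^{-t/2}\|w\|$. In these norms, the factors in \eqref{eq:es} and \eqref{eq:eu} both become $C_0(a/b)^{(t-s)/2}$. A solution on $[s,\infty)$ is called \emph{stable} if $\sup_t|v(t)|_t<\infty$, and $\Xs(s)$ is the space of initial values of stable solutions. Given an initial time $t_0$ and a linear subspace $F$, we denote by $F(t)$ the linear space of final values of solutions on $[t_0,t]$ starting in $F$.

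\begin{lemma}\label{lem:Xs}
The space $\Xs(s)$ is closed, and $\Xs(s)\cap\Vu(c_4,s)=\{0\}$. In particular, stable solutions stay in $\Vs(c_4,\cdot)$ and satisfy \eqref{eq:es}.

If $F(t)\subset\Vu(c_3,t)$ and $X=\Xs(t)+F(t)$ for all $t\ge t_*$, then these sums are direct. If moreover the projections are uniformly bounded, they define an exponential dichotomy for $t\ge t_*$.
\end{lemma}
\begin{proof}
If a stable solution starts in $\Vu(c_4,s)$, then letting $t\to\infty$ in \eqref{eq:eu} gives $v(s)=0$. Hence \eqref{eq:es} applies to all stable solutions. It shows that $v\mapsto v(s)$ is bounded below on the Banach space of stable solutions, so its range is closed.

In the second part, the sums are direct by the first part, and the estimates are \eqref{eq:es} and \eqref{eq:eu}. Let $v$ be a solution on $[s,t]$ and let $z$ be the stable solution with $z(s)=\ps(s)v(s)$. Then $v-z$ starts in $F(s)$, and therefore stays in $F(\cdot)$. Thus the projections map solutions to solutions.
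\end{proof}

We say that a forward system has \emph{bounded growth} if $M:=\sup_t\|T(t+1,t)\|<\infty$. Let $N_0$ be the smallest integer with $C_0^2(a/b)^{N_0}\le\frac12$.

\begin{lemma}\label{lem:angle}
Suppose that the cones are separated, or that the system is a forward system of bounded growth. Then there is $D_0\ge1$ such that
\[
\|u\|+\|e\|\le D_0\|u+e\|\qquad\text{for all }t,\ N\ge N_0,\ u\in\Vu(c_3,t),\ e\in\cS_N(t).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv}, we can take $N=N_0$. If $e\in\Vu(c_4,t)$, then \eqref{eq:eu} and \eqref{eq:es} give $\|e\|\le\frac12\|e\|$. Hence $\cS_N(t)\subset\Vs(c_4,t)$, which settles the first case. In the second case, with $w:=u+e$,
\[
\|u\|\le C_0b^{-N}\|T(t+N,t)(w-e)\|\le C_0(M/b)^N\|w\|+\tfrac12\|e\|.
\]
Since $\|e\|\le\|u\|+\|w\|$, we can take $D_0=4C_0(M/b)^N+3$.
\end{proof}

\subsection{Transversal cones}
We now prove Theorem~\ref{thm:char}, for all types of systems. Suppose that $(N,D)$ is admissible and that the cones are $(N,D)$-transversal at all times $t\ge t_0+N$. Set $t_k:=t_0+kN$.

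A \emph{broken solution} is a sequence $v=(v_k)_{k\ge0}$, where $v_k$ is a solution on $[t_k,t_{k+1}]$, such that $\|v\|_*:=\sup_k\sup_t|v_k(t)|_t<\infty$. Broken solutions form a Banach space. The \emph{jump} of $v$ at $t_k$, $k\ge1$, is $v_k(t_k)-v_{k-1}(t_k)$. A broken solution with no jumps is a stable solution.

The next lemma adapts the idea of an approximate Green function, as in \cite[Section 7.6]{Henry}. The point is that it works with nonlinear decompositions in place of projections.

\begin{lemma}\label{lem:jump}
If $m:=\sup_{k\ge1}|w_k|_{t_k}<\infty$, then there is a broken solution $v$ with jumps $w_k$ and $\|v\|_*\le4C_0Dm$.
\end{lemma}
\begin{proof}
By transversality, $w_k=u_k(t_k)+e_k(t_k)$, where $u_k$ is a solution on $[t_{k-1},t_k]$ staying in $\Vu(c_3,\cdot)$, $e_k$ is a solution on $[t_k,t_{k+1}]$ staying in $\Vs(c_3,\cdot)$, and both terms have weighted norm at most $Dm$. Set $e_0:=0$ and $v_k:=e_k-u_{k+1}$. By \eqref{eq:es} and \eqref{eq:eu}, $\|v\|_*\le2C_0Dm$. The jump of $v$ at $t_k$ equals $w_k-w_k'$, where
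\[
w_k':=u_{k+1}(t_k)+e_{k-1}(t_k),\qquad |w_k'|_{t_k}\le2C_0(a/b)^{N/2}Dm\le m/2.
\]
We repeat the construction with $(w_k')$ in place of $(w_k)$, and so on, and sum the resulting geometric series.
\end{proof}

\begin{lemma}\label{lem:dist}
If $j\ge1$ and $e\in\cS_{jN}(t_0)$, then there is $x\in\Xs(t_0)$ such that
\[
\|e-x\|\le4C_0^2D(a/b)^{jN/2}\|e\|.
\]
\end{lemma}
\begin{proof}
Let $z$ be a solution on $[t_0,t_j]$ from $e$ to $\Vs(c_3,t_j)$. Extended by zero, it is a broken solution whose only jump is $-z(t_j)$, and $|z(t_j)|_{t_j}\le C_0(a/b)^{jN/2}|e|_{t_0}$. Let $v$ be given by Lemma~\ref{lem:jump} for the opposite jump. Then $z+v$ is a stable solution, and we take $x:=e+v_0(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(i) $\Rightarrow$ (iii). Let the dichotomy hold for $t\ge n_0$. Every $u\in\Xu(t)$ is the final value of a solution $v$ on $[n_0,t]$ staying in $\Xu$. If $u\in\Vs(c_3,t)$, then
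\[
\|u\|\le C_0a^{t-n_0}\|v(n_0)\|\le C_0C(a/b)^{t-n_0}\|u\|.
\]
Hence there is $n_1$ such that $\Xu(t)\subset\Vu(c_3,t)$ for $t\ge n_1$. For every $N$, we obtain $\Xu(t)\subset\cU_N(t)$ when $t\ge n_1+N$. By Lemma~\ref{lem:Xs}, $\Xs(t)\subset\cS_N(t)$. Thus (iii) holds with $F=\Xu(n_1)$, $D=\max(1,C)$ and $N$ large.

(iii) $\Rightarrow$ (ii). Let $t_0:=n_1$. By \eqref{eq:trans} at time $t_0$, Lemma~\ref{lem:dist} with $j=1$ and admissibility, every $w\in X$ can be written as
\[
w=f+x+w',\qquad f\in F,\quad x\in\Xs(t_0),\quad \|f\|\le D\|w\|,\quad \|w'\|\le\tfrac12\|w\|.
\]
Both subspaces are closed, so iteration gives $X=F+\Xs(t_0)$. The sum is direct by Lemma~\ref{lem:Xs}.

(ii) $\Rightarrow$ (i). Let $t_0:=n_1$, let $P$ be a bounded projection onto $\Xs(t_0)$ and let $F:=\ker P$. We verify the assumptions of Lemma~\ref{lem:Xs}.

There is $\kappa>0$ such that $\dist(f,\Xs(t_0))\ge\kappa\|f\|$ for $f\in F$. Fix $j\ge1$ with $4C_0^2D(a/b)^{jN/2}<\kappa$. By Lemma~\ref{lem:dist}, a solution on $[t_0,t_j]$ from $F$ to $\Vs(c_3,t_j)$ starts at $0$, and by \eqref{eq:es} it ends at $0$. Therefore $F(t)\subset\Vu(c_3,t)$ for $t=t_j$, and hence for all $t\ge t_j$.

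Next, let $k\ge j$ and $w\in X$. Let $v$ be given by Lemma~\ref{lem:jump} for the single jump $w$ at $t_k$, and let $z$ be the stable solution with $z(t_0)=Pv_0(t_0)$. Then $v-z$ starts in $F$, so
\[
w=(v_k-z)(t_k)-(v_{k-1}-z)(t_k)\in\Xs(t_k)+F(t_k).
\]
Both terms have norm at most $C_1\|w\|$, where $C_1:=4C_0D(1+C_0\|P\|)$. We obtain projections $\ps(t_k)$ and $\pu(t_k)$ of norm at most $C_1$.

Finally, let $t\in[t_k,t_{k+1}]$ with $k\ge j$. Write $w=u(t)+e(t)$ as in \eqref{eq:trans}, where $u$ and $e$ now denote the corresponding solutions on $[t-N,t]$ and $[t,t+N]$. Let $z$ be the stable solution with $z(t_k)=\ps(t_k)u(t_k)$. Let $f$ be a solution on $[t_0,t_{k+1}]$ starting in $F$ with $f(t_{k+1})=\pu(t_{k+1})e(t_{k+1})$. Then $(u-z)(t)\in F(t)$ and $(e-f)(t)\in\Xs(t)$, so
\[
w=(e-f+z)(t)+(u-z+f)(t)\in\Xs(t)+F(t).
\]
By \eqref{eq:es} and \eqref{eq:eu}, $\|z(t)\|\le C_0^2C_1\|u(t)\|$ and $\|f(t)\|\le C_0^2C_1\|e(t)\|$. Thus the projections are uniformly bounded for $t\ge t_j$.
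\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
Take $D_0$ from Lemma~\ref{lem:angle} and any $N$ such that $(N,D_0)$ is admissible. Then $N\ge N_0$ and $\cU_N(n)\subset\Vu(c_3,n)$, so the bound in \eqref{eq:trans} is automatic with $D=D_0$. The inclusions obtained in the proof of (i) $\Rightarrow$ (iii) hold for every $N$. In a Hilbert space, every closed subspace is complemented.
\end{proof}

\subsection{Discrete forward and backward dynamical systems}
When a candidate for the unstable subspace is available, there is a more direct construction, which refines the limiting argument of \cite{CJ}. It is valid in continuous time as well.

\begin{proposition}\label{prop:sub}
Under the assumptions of Lemma~\ref{lem:angle}, let $F\subset\Vu(c_3,t_0)$ be a closed linear subspace. Suppose that for arbitrarily large $t$
\[
X=T(t,t_0)F+\Vs(c_3,t)\ \text{ (forward case)},\qquad X=F+S(t_0,t)\Vs(c_3,t)\ \text{ (backward case)}.
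\]
Then the system has an exponential dichotomy for $t\ge t_0$ with $\Xu(t)=F(t)$.
\end{proposition}
\begin{proof}
Fix $s\ge t_0$ and $w\in X$. The space $F(s)$ is contained in $\Vu(c_3,s)$. It is closed, by \eqref{eq:eu} in the forward case and as a preimage of $F$ in the backward case.

For arbitrarily large $t$, there is a solution $e_t$ on $[s,t]$ ending in $\Vs(c_3,t)$ with $w-e_t(s)\in F(s)$. In the forward case, write $T(t,s)w=T(t,t_0)f+x$ with $f\in F$, $x\in\Vs(c_3,t)$, and start from $w-T(s,t_0)f$. In the backward case, write $S(t_0,s)w=f+S(t_0,t)x$ and take $e_t:=S(\cdot,t)x$.

By Lemma~\ref{lem:angle}, $\|e_t(s)\|\le D_0\|w\|$ for large $t$. If $t\le t'$, then $e_t-e_{t'}$ starts in $F(s)$ and stays in $\Vu(c_3,\cdot)$. For $\tau\in[s,t]$, the bounds \eqref{eq:eu} and \eqref{eq:es} give
\[
\|e_t(\tau)-e_{t'}(\tau)\|\le2C_0^2D_0\,b^{\tau-t}a^{t-s}\|w\|.
\]
Hence $e_t$ converges pointwise to a solution $e$ with $\|e(\tau)\|\le C_0D_0a^{\tau-s}\|w\|$ and $w-e(s)\in F(s)$. We conclude by Lemma~\ref{lem:Xs}.
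\end{proof}

\begin{corollary}\label{cor:max}
Under the assumptions of Lemma~\ref{lem:angle}, suppose that $I_n^\pm(\lambda v)=|\lambda|I_n^\pm(v)$ for $\lambda\in\bR$. Then \eqref{eq:sys} has an exponential dichotomy with values $a$ and $b$ if and only if, for some $n_0$ and some closed subspace $F$, the space $B(n,n_0)F$ is a maximal linear subspace of $\Vu(c_3,n)$ for every $n\ge n_0$. This is the case whenever the dimensions of the linear subspaces of the cones $\Vu(c_3,n)$ are bounded.
\end{corollary}
\begin{proof}
If $F(n)$ is maximal and $w\notin F(n)$, then some $f+\lambda w$ with $f\in F(n)$ lies outside $\Vu(c_3,n)$. Necessarily $\lambda\ne0$, so $w\in F(n)+\Vs(c_3,n)$ and Proposition~\ref{prop:sub} applies. Conversely, we have seen that $\Xu(n)\subset\Vu(c_3,n)$ for large $n$, and any larger subspace contains a non-zero vector of $\Xs(n)$. For the last assertion, choose $n_0$ and $F\subset\Vu(c_3,n_0)$ with $\dim F$ as large as possible. By Lemma~\ref{lem:inv}, the images of $F$ stay in the cones and have the same dimension.
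\end{proof}

To verify the assumption of Proposition~\ref{prop:sub}, we replace counting dimensions by the \emph{method of continuity}: if $(L_\lambda)_{\lambda\in[0,1]}$ is a norm-continuous family of operators between Banach spaces with $\|L_\lambda y\|\ge\kappa\|y\|$ for some $\kappa>0$, and $L_0$ is onto, then every $L_\lambda$ is onto. Indeed, by the Neumann series, surjectivity passes from $L_\lambda$ to $L_{\lambda'}$ whenever $\|L_\lambda-L_{\lambda'}\|<\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Optimality is proved in Section~\ref{ssec:opt}. In all three cases $c_4\le c_3$. Set $\theta:=c_1c_2\sigma(c_3)$ and $\theta':=\sigma(c_4)/(c_1c_2)$, so that $\theta'<\theta$ in case (a) and $\theta'\le\theta$ in case (b). From \eqref{eq:norm} and \eqref{eq:alpha} we get $\|\alpha_n\|\le(c_1c_2)^{-1}$ and
\begin{equation}\label{eq:theta}
\|\alpha_nv\|\ge\theta\|v\|\ \text{ on }\Vu(c_3,n),\qquad \|\alpha_nv\|\le\theta'\|v\|\ \text{ on }\Vs(c_4,n).
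\end{equation}
The second inequality is strict if $v\notin\Vu(c_4,n)$. For $u\in\Vu(c_3,n)$ and $e\in\Vs(c_4,n)$, it follows that
\[
\theta\|u\|\le\|\alpha_n(u+e)\|+\theta'\|e\|\le\big((c_1c_2)^{-1}+\theta'\big)\|u+e\|+\theta'\|u\|.
\]
Thus the cones are separated in case (a), and Lemma~\ref{lem:angle} applies in all cases.

Call a linear subspace $G\subset\Vu(c_3,n)$ \emph{full} if $\alpha_nG=Y_n$. By \eqref{eq:theta}, $\alpha_n|_G$ then has an inverse $R_G$ of norm at most $1/\theta$. In particular, $G$ is closed. We claim that if $G$ is full at time $n$, then $B_nG$ is full at time $n+1$. By Lemma~\ref{lem:inv}, only surjectivity has to be checked. Note that
\begin{equation}\label{eq:below}
\|\alpha_{n+1}B_nv\|\ge c_2^2b\|\alpha_nv\|\qquad\text{for }v\in\Vu(c_4,n).
\end{equation}

In case (c), $\alpha_{n+1}B_n$ is injective on $G$ and on $F_n$. These spaces have the same finite dimension, so the claim follows from \eqref{eq:onto}.

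In cases (a) and (b), set $R_\lambda:=(1-\lambda)R_{F_n}+\lambda R_G$ for $\lambda\in[0,1]$. Then $\alpha_nR_\lambda=\Id$ and $\|R_\lambda\|\le1/\theta\le1/\theta'$. By the strict form of \eqref{eq:theta}, the range of $R_\lambda$ is contained in $\Vu(c_4,n)$. By \eqref{eq:below}, the operators $\alpha_{n+1}B_nR_\lambda$ are bounded below by $c_2^2b$. The one with $\lambda=0$ is onto, hence so is the one with $\lambda=1$. This proves the claim.

By induction, $B(n,0)F_0$ is full for all $n$. Therefore $X=B(n,0)F_0+\ker\alpha_n$. Since $\ker\alpha_n\subset\Vs(c_3,n)$, Proposition~\ref{prop:sub} and Lemma~\ref{lem:Xs} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Reverse time and exchange $I^+$ with $I^-$. Each $A_n$ then satisfies the assumptions made on one step in Theorem~\ref{thm:step}(a), with $(c_3,c_4,a,b)$ replaced by $(1/c_4,1/c_3,1/b,1/a)$, because $\sigma(1/c)=1/(1+c)$. The previous proof shows that the cones are separated and that $\alpha_0A_1\cdots A_nE_n=Y_0$ for all $n\ge1$. Hence $X=F+A_1\cdots A_nE_n$ with $F:=\ker\alpha_0\subset\Vu(c_3,0)$. Proposition~\ref{prop:sub} gives the dichotomy, and $\Xs(n)\simeq\Xs(0)\simeq X/F\simeq Y_0$.
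\end{proof}

\begin{remark}
The same proofs give Theorems~\ref{thm:step}(a) and~\ref{thm:back} in continuous time. One assumes \eqref{eq:alpha} at all times, and the surjectivity conditions only for the evolution between consecutive integers.
\end{remark}

\subsection{Strongly continuous dynamical systems}
Differential inequalities, like the continuous-time hypotheses of \cite{CJ}, control a solution only as long as it stays in a cone. This is enough for our purposes.

\begin{lemma}\label{lem:cont}
Suppose that $c_4<c_3$ and that $I_t^\pm(v(t))$ are continuous along solutions. Assume only that the inequality in \eqref{eq:Lm} holds when $v$ stays in $\Vs(c_3,\cdot)$ on $[s,t]$, and that the one in \eqref{eq:Lp} holds when $v$ stays in $\Vu(c_4,\cdot)$ on $[s,t]$. Then \eqref{eq:Lm} and \eqref{eq:Lp} hold with $c_3$ and $c_4$ replaced by any numbers in $(c_4,c_3)$.
\end{lemma}
\begin{proof}
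Let $c\in(c_4,c_3)$. It suffices to show that $0\ne v(s)\in\Vu(c,s)$ implies $v(t)\notin\Vs(c,t)$ for $t>s$. Let $[s,\tau]\subset[s,t]$ be the maximal interval on which $v$ stays in $\Vu(c,\cdot)$. On it, $I^+>0$. Suppose that $I^+=cI^-$ at time $\tau$. Near $\tau$ both inequalities apply, so $I^+/I^-$ is strictly increasing. Maximality gives $\tau=t$, and then $I^+/I^-<c$ just before $t$, a contradiction. Hence $I^+>cI^-$ at time $\tau$, which also forces $\tau=t$.
\end{proof}

\begin{proposition}\label{prop:cont}
Consider a forward system in continuous time satisfying the assumptions of Lemma~\ref{lem:angle}. Let \eqref{eq:alpha} hold for all $t$ with a fixed space $Y$, and let $t\mapsto\alpha_tT(t,0)\in\scrL(X,Y)$ be norm-continuous. If $\Vu(c_3,0)$ contains a linear subspace $F$ with $\alpha_0F=Y$, then the system has an exponential dichotomy on $[0,\infty)$ with $\Xu(t)=T(t,0)F\simeq Y$.
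\end{proposition}
\begin{proof}
As above, $F$ is closed and $\alpha_0|_F$ has a bounded inverse $R_F$. The operators $\alpha_tT(t,0)R_F$ are bounded below by $c_2^2b^t$, and equal the identity for $t=0$. By the method of continuity they are onto. Thus $X=T(t,0)F+\ker\alpha_t$, and Proposition~\ref{prop:sub} applies.
\end{proof}

In the next proof, the subspaces are produced by freezing a short step of the evolution. The observation on approximate eigenvalues is standard for quasi-hyperbolic operators, see \cite{BT}.

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
The evolution has bounded growth, and $t\mapsto T(t,0)$ is norm-continuous. Fix $h>0$ such that $B:=T(h,0)$ satisfies $\|B-\Id\|<1$. Since $I^\pm$ do not depend on time, the autonomous system $v_{n+1}=Bv_n$ satisfies \eqref{eq:norm}--\eqref{eq:Ip} with values $a^h$ and $b^h$. The vector $B^nv$ belongs to $\Vs(c_3)$ or to $\Vu(c_4)$, so Lemma~\ref{lem:inv} gives
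\[
\|B^nv\|\le C_0\big(a^{hn}\|v\|+b^{-hn}\|B^{2n}v\|\big)\qquad\text{for all }v\text{ and }n.
\]
With a larger constant $C$, this extends to the complexification of $X$. An approximate eigenvalue $z$ in the annulus $a^h<|z|<b^h$ would therefore satisfy $1\le C\big((a^h/|z|)^n+(|z|/b^h)^n\big)$ for all $n$, which is impossible.

Boundary points of the spectrum are approximate eigenvalues. The annulus is connected, and its negative real points are outside the spectrum because $\|B-\Id\|<1$. Hence the whole annulus is outside the spectrum. We obtain a real spectral decomposition $X=E\oplus F$, where $E$ and $F$ correspond to $|z|\le a^h$ and $|z|\ge b^h$. Let $P$ be the projection onto $F$ along $E$.

The vectors of $E$ start stable solutions of the autonomous system, so $E\subset\Vs(c_4)$. If $f\in F\cap\Vs(c_3)$, then \eqref{eq:es} gives $\|f\|\le C_0a^{hn}\|(B|_F)^{-n}f\|\to0$. Thus $F\subset\Vu(c_3)$. Lemma~\ref{lem:angle} for the autonomous system, applied with $e=Pu-u\in E$, yields $\|u\|\le D_0\|Pu\|$ for all $u\in\Vu(c_3)$.

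We now return to the differential equation. Since $T(t,0)F\subset\Vu(c_3)$, we have
\[
\|PT(t,0)f\|\ge(C_0D_0)^{-1}b^t\|f\|\qquad\text{for }f\in F.
\]
By the method of continuity, $PT(t,0)$ maps $F$ onto $F$. Hence $X=T(t,0)F+E$ for all $t$, and Proposition~\ref{prop:sub} applies.
\end{proof}

\section{Some simple examples}
\subsection{Optimality of the conditions on the cones}\label{ssec:opt}
We prove the last part of Theorem~\ref{thm:step}.

If $c_4>c_3$, take $c\in(c_3,c_4)$, $X=Y_n=F_n=\bR$, $\alpha_nv:=\sigma(c)v$, $I_n^+(v):=\sigma(c)|v|$ and $I_n^-(v):=(1-\sigma(c))|v|$. Then $\Vu(c_3,n)=X$ and $\Vs(c_3,n)=\Vu(c_4,n)=\{0\}$. Thus $B_n:=\sqrt{ab}$ is a counterexample in case (c).

For (a) and (b) we use a common construction. Set $q:=(c_1c_2)^2$. Let $\Sigma$ be a linear isometry of a Banach space $Y$ into itself, and let $g_n,h_n>0$ satisfy
\[
g_n>c_3,\qquad h_n\ne g_n,\qquad q\sigma(h_n)<\sigma(c_4).
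\]
On $X:=Y\times Y$, with the norm $\|(x,y)\|:=\|x\|+\|y\|$, define
\[
\alpha(x,y):=c_1c_2y,\qquad \ell_n(x,y):=y-h_n\Sigma x,\qquad R_ny:=(y/g_n,y).
\]
Let $F:=\{0\}\times Y$ and $G_n:=R_nY$. For $v=(x,y)\ne0$, let $r(v):=\|y\|/\|v\|$. Then $r>\sigma(c_3)$ on $F\cup G_n$, and $\ell_n$ is bounded below on this set. Also, $\|\ell_nv\|\le\delta\|v\|$ implies $r(v)\le\sigma(h_n)+\delta$. Choose $\delta_n>0$ so that
\[
\|\ell_nv\|\ge2\delta_n\|v\|\ \text{ on }F\cup G_n,\qquad q(\sigma(h_n)+\delta_n)<\sigma(c_4).
\]
Let $\kappa_n(v)\in[0,1]$ be a continuous function of $\|\ell_nv\|/\|v\|$, equal to $1$ when this ratio is at most $\delta_n$ and to $0$ when it is at least $2\delta_n$. Set $I_n^\pm(0):=0$ and
\[
I_n^+(v):=c_2^{2\kappa_n(v)-1}\|\alpha v\|,\qquad I_n^-(v):=c_1^{1-2\kappa_n(v)}\|v\|-I_n^+(v),\qquad B_n:=b\delta_n^{-1}R_{n+1}\ell_n.
\]
We have $I_n^+/(I_n^++I_n^-)=q^{\kappa_n}r\le1$. Hence the functionals are non-negative, continuous and homogeneous, and they satisfy \eqref{eq:norm} and \eqref{eq:alpha}.

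The non-zero vectors of $F\cup G_n$ lie outside $\Vs(c_3,n)$. This gives \eqref{eq:Im}, as well as \eqref{eq:onto} with $F_n=F$. If $v\in\Vu(c_4,n)\cup G_n$, then $\|\ell_nv\|\ge\delta_n\|v\|$, and so
\[
I_{n+1}^+(B_nv)=c_1b\delta_n^{-1}\|\ell_nv\|\ge c_1b\|v\|\ge bI_n^+(v).
\]
This proves \eqref{eq:Ip} and shows that $\Xs(n)=\ker\ell_n$. If there were a dichotomy, then for $n>n_0$ we would have $\Xu(n)\subset B_{n-1}X=G_n$.

If $\sigma(c_4)\ge q\sigma(c_3)$, take $Y=\bR$, $\Sigma=\Id$, $g_n\downarrow c_3$ and $h_n\uparrow c_3$, both strictly. The angle between the lines $\ker\ell_n$ and $G_n$ tends to $0$, so the projections cannot be bounded. This settles (a), already in the plane.

If $\sigma(c_4)>q\sigma(c_3)$, take $Y=\ell^2$, let $\Sigma$ be the right shift, and take constants $g_n=g$, $h_n=h$ with $c_3<g<h$ close to $c_3$, and $\delta_n=\delta$. The system is autonomous. A dichotomy would give $X=\ker\ell+G$, so $\ell R=\Id-(h/g)\Sigma$ would be onto. But its range is orthogonal to $((g/h)^k)_k$. This settles (b). \qed

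\subsection{The length of the window}
\begin{proposition}\label{prop:window}
There is $c_1>0$ such that for every $N\ge1$ some system satisfies \eqref{eq:norm}--\eqref{eq:Ip} with $(b/a)^N=2$ and arbitrary $c_3,c_4$, has $(N,5)$-transversal cones at all times $n\ge N$, and has no exponential dichotomy with values $a$ and $b$.
\end{proposition}
\begin{proof}
Take $X$, $\ell$, $R$, $F$, $G$ as in the last example, with $g=1$ and $h=2$, and let $E:=Y\times\{0\}$. Set
\[
I^+(x,y):=\min(\|y\|,\|y-2\Sigma x\|),\qquad I^-(x,y):=\min(\|x\|,\|y-x\|).
\]
Their sum is equivalent to the norm, since $\|x-2\Sigma x\|\ge\|x\|$. Let $b=1/a:=2^{1/(2N)}$. If $j\in\{0,\ldots,2N-1\}$ is the residue of $n$ modulo $2N$, set $I_n^\pm:=b^{\pm j}I^\pm$. Let $B_n:=2R\ell$ if $j=2N-1$, and $B_n:=\Id$ otherwise. Since $I^-(R\ell v)=0$ and $I^+(R\ell v)=\|\ell v\|\ge I^+(v)$, the inequalities in \eqref{eq:Im} and \eqref{eq:Ip} hold for all $v$.

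Exactly one step in $[n-N,n+N]$ differs from the identity. If it precedes time $n$, then $\cU_N(n)\supset R\ell F=G$ and $\cS_N(n)\supset E$. Otherwise, $\cU_N(n)\supset F$ and $\cS_N(n)\supset\ker\ell$. The decompositions
\[
(x,y)=(y,y)+(x-y,0)=(0,y-2\Sigma x)+(x,2\Sigma x)
\]
give \eqref{eq:trans} with $D=5$. For large $n$ with $j=2N-1$, a dichotomy would give $\Xs(n)=\ker\ell$ and $\Xu(n)\subset G$. We have seen that $\ker\ell+G\ne X$.
\end{proof}

\subsection{A stable subspace without a complement}
\begin{proposition}\label{prop:compl}
There is a system with $\|B_n^{\pm1}\|\le2$ which admits seminorms satisfying \eqref{eq:norm}--\eqref{eq:Ip}, has $(N,7)$-transversal cones for all $N$ and all $n\ge N$, and for which no $\Xs(n)$ is complemented.
\end{proposition}
\begin{proof}
Let $E$ be an uncomplemented closed subspace of a Banach space $Z$, for example $c_0\subset\ell^\infty$. Let $Z_n$ be $Z$ with the equivalent norm $\dist(z,E)+4^{-n}\|z\|$, and let $X$ be the $\ell^1$-sum of countably many copies of each $Z_n$. At time $n$, identify $X$ isometrically with $Z_n\oplus_1X$. With these identifications, set
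\[
B_n(z,x):=(2z,x/2),\qquad I_n^+(z,x):=\dist(z,E),\qquad I_n^-(z,x):=4^{-n}\|z\|+\|x\|.
\]
Then $I_n^++I_n^-$ is the norm and $I_{n+1}^\pm(B_nv)=2^{\pm1}I_n^\pm(v)$. We take $b=1/a=2$ and $c_4\le c_3=\frac12$.

Every $z\in Z$ can be written as $z'+e$, with $e\in E$ and $\|z'\|\le2\dist(z,E)$. The solution through $(z',0)$ lies in $\Vu(c_3,\cdot)$ at all times, and the one through $(e,x)$ lies in $\Vs(c_3,\cdot)$ at all times. Since $\|(z',0)\|\le3\|(z,x)\|$, we obtain \eqref{eq:trans} with $D=7$. Finally, $\Xs(n)=E\oplus_1X$, and a bounded projection onto this space would yield one from $Z$ onto $E$.
\end{proof}

\subsection{Continuous time}\label{ssec:ex-cont}
Two familiar examples show the limits of Theorem~\ref{thm:ode}. On $\ell^2$, let
\[
A(t):=\operatorname{diag}(\tanh(t-j))_j,\qquad I_t^\pm(v):=\big\|\big(\eee^{\pm(t-j)}v^j/\cosh(t-j)\big)_j\big\|_{\ell^2}.
\]
Here the coefficients are bounded, but the functionals depend on time. On $L^2(\bR,\cosh^2x\ud x)$, consider the translation group $v\mapsto v(\cdot-t)$ and $I^\pm(v):=\|\eee^{\pm x}v\|_{L^2(\bR)}$, cf. \cite{BT}. Here the functionals do not depend on time, but the generator is unbounded.

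In both cases \eqref{eq:norm} holds and $\eee^{\mp t}I^\pm$ are conserved, so $\Xs=\{0\}$. Solutions can decay by arbitrarily large factors at arbitrarily late times, so there is no dichotomy.

\section{Klein-Gordon equation with infinitely many potentials}\label{sec:kg}
\subsection{One potential}
Let $V:\bR^d\to\bR$ be smooth and exponentially decaying together with its derivatives. Let $-\nu_1^2,\ldots,-\nu_K^2$, with $K\ge1$ and $\nu_k>0$, be the negative eigenvalues of $L:=-\Delta+1+V$, and let $\phi_k$ be corresponding orthonormal eigenfunctions. Each $\phi_k$ and its derivatives are $O(\eee^{-\nu_k|x|})$, see \cite[Lemma 4.2]{CJ}. We allow $K_0:=\dim\ker L$ to be positive.

Fix $\beta_*\in(0,1)$. For $\beta\in\bR^d$ with $|\beta|\le\beta_*$, let
\[
\gamma:=(1-|\beta|^2)^{-1/2},\qquad \Lambda_\beta x:=x+\frac{\gamma^2}{1+\gamma}(\beta\cdot x)\beta,\qquad V_\beta:=V\circ\Lambda_\beta.
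\]
The phase space is $X:=H^1\times L^2$, with elements $\bs u=(u,\dot u)$. The symplectic form and the generator of the flow in the moving frame are
\[
\omega(\bs u,\bs w):=\int(\dot uw-u\dot w)\ud x,\qquad \cA_\beta\bs u:=(\dot u,\Delta u-u-V_\beta u)+\beta\cdot\nabla\bs u.
\]
The form $Q_\beta(\bs u,\bs w):=\omega(\bs u,\cA_\beta\bs w)$ is symmetric. Writing $u=w\circ\Lambda_\beta$, we have
\begin{equation}\label{eq:Qbeta}
\begin{aligned}
Q_\beta(\bs u):=Q_\beta(\bs u,\bs u)&=\int\big(\dot u^2+2\dot u\,\beta\cdot\nabla u+|\nabla u|^2+(1+V_\beta)u^2\big)\ud x\\
&=\|\dot u+\beta\cdot\nabla u\|_{L^2}^2+\gamma^{-1}\langle Lw,w\rangle.
\end{aligned}
\end{equation}

As in \cite{CoMu,CoMa,CJ}, we apply the Lorentz transformation to the solutions $\eee^{\pm\nu_kt}\phi_k$ of $\partial_t^2u+Lu=0$. This gives
\begin{equation}\label{eq:eigen}
\cA_\beta\cY_{k,\beta}^\pm=\pm\frac{\nu_k}{\gamma}\cY_{k,\beta}^\pm,\qquad
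\cY_{k,\beta}^\pm:=\Big(f,\pm\frac{\nu_k}{\gamma}f-\beta\cdot\nabla f\Big),\quad f(x):=\eee^{\mp\gamma\nu_k\beta\cdot x}\phi_k(\Lambda_\beta x).
\end{equation}
Since $\gamma\beta\cdot x=\beta\cdot\Lambda_\beta x$, these functions and their derivatives in $x$ and $\beta$ decay exponentially, uniformly for $|\beta|\le\beta_*$. We need the following variant of the coercivity estimates of \cite{CoMu,CoMa}.

\begin{lemma}\label{lem:coer}
There is $C_1\ge1$ such that for all $|\beta|\le\beta_*$ and $\bs u\in X$
\[
Q_\beta(\bs u)+C_1\sum_{k,\pm}\omega(\bs u,\cY_{k,\beta}^\pm)^2\ge C_1^{-1}\|\dot u+\beta\cdot\nabla u\|_{L^2}^2.
\]
\end{lemma}
\begin{proof}
Let $Z_\beta^\pm$ be the span of the $\cY_{k,\beta}^\pm$, and let
\[
Z_\beta^0:=\ker\cA_\beta=\{(u,-\beta\cdot\nabla u):u\circ\Lambda_\beta^{-1}\in\ker L\}.
\]
These three spaces have dimensions $K$, $K$, $K_0$, and their sum is direct. For eigenvectors $\bs u,\bs w$ with eigenvalues $\lambda,\lambda'$, the symmetry of $Q_\beta$ gives $(\lambda+\lambda')\omega(\bs u,\bs w)=0$. Hence $Q_\beta$ vanishes on $Z_\beta^+\oplus Z_\beta^0$ and on $Z_\beta^-\oplus Z_\beta^0$. By \eqref{eq:Qbeta}, a subspace on which $Q_\beta\le0$ has dimension at most $K+K_0$.

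Suppose that $Q_\beta(\bs u)\le0$ and that all $\omega(\bs u,\cY_{k,\beta}^\pm)$ vanish. Then $\bs u$ is $Q_\beta$-orthogonal to both spaces $Z_\beta^\pm\oplus Z_\beta^0$. By the bound on the dimension it belongs to both, so $\bs u\in Z_\beta^0$.

Neither side of the desired inequality changes when an element of $Z_\beta^0$ is added to $\bs u$. If the lemma fails, there are thus $\beta_n\to\beta$ and unit vectors $\bs u_n\perp Z_{\beta_n}^0$, converging weakly to some $\bs u\perp Z_\beta^0$, with $\limsup Q_\beta(\bs u_n)\le0$ and $\omega(\bs u,\cY_{k,\beta}^\pm)=0$. The form $Q_\beta$ is the sum of a form bounded below by $(1-\beta_*)\|\cdot\|^2$ and of the weakly sequentially continuous term $\int V_\beta u^2$. Hence $Q_\beta(\bs u)\le0$, and so $\bs u=0$. But then $\liminf Q_\beta(\bs u_n)\ge1-\beta_*$, a contradiction.
\end{proof}

\subsection{Many potentials}
Let $J$ be a finite or countable set, let $y_j\in C^2([0,\infty),\bR^d)$ for $j\in J$, and let $\beta_j:=y_j'$. We consider
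\begin{equation}\label{eq:kg}
\partial_t^2u=\Delta u-u-Wu,\qquad W:=\sum_{j\in J}W_j,\quad W_j(t,x):=V_{\beta_j(t)}(x-y_j(t)).
\end{equation}

\begin{proposition}\label{prop:kg}
Let $\mu:=\sqrt{1-\beta_*^2}\,\min_k\nu_k$ and $0<\epsilon<\mu/2$. There is $\eta>0$, depending only on $V$, $\beta_*$ and $\epsilon$, such that if
\[
|\beta_j(t)|\le\beta_*,\qquad |\beta_j'(t)|\le\eta,\qquad |y_j(t)-y_l(t)|\ge1/\eta\qquad\text{for all }t\ge0,\ j\ne l,
\]
then \eqref{eq:kg} has an exponential dichotomy in $H^1\times L^2$ on $[0,\infty)$, with values $\eee^\epsilon$ and $\eee^{\mu-\epsilon}$. The unstable subspaces are isomorphic to $Y:=\ell^2(J\times\{1,\ldots,K\})$.
\end{proposition}
\begin{proof}
All implicit constants depend only on $V$ and $\beta_*$. Fix smooth functions $\chi,\psi:\bR^d\to[0,1]$ such that $\supp\chi\subset B(0,\frac12)$, $\chi=1$ on $B(0,\frac14)$, $\supp\psi\subset B(0,\frac14)$, $\psi=1$ on $B(0,\frac18)$, and $\sqrt{1-\psi^2}$ is smooth. Set
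\[
\zeta:=\sum_j\beta_j\chi(\eta(x-y_j)),\qquad \psi_j:=\psi(\eta(x-y_j)),\qquad \psi_*:=\Big(1-\sum_j\psi_j^2\Big)^{1/2}.
\]
Then $|\zeta|\le\beta_*$, $\nabla_{t,x}\zeta=O(\eta)$, and $\zeta=\beta_j$ on $\supp\psi_j$.

The centres are $1/\eta$-separated and $V$ decays exponentially. Hence, at any point $x$, the potentials with $|x-y_j|\ge1/(8\eta)$ contribute $O(\eta)$ in total to $W$ and to $\nabla_{t,x}W$. It follows that $W$ and $\nabla_{t,x}W$ are bounded, that $W=W_j+O(\eta)$ on $\supp\psi_j$, that $W=O(\eta)$ on $\supp\psi_*$, and that
\[
\partial_tW+\zeta\cdot\nabla W=O(\eta).
\]
In particular, \eqref{eq:kg} defines a strongly continuous evolution $T(t,s)$ of bounded growth. The computations below are performed for data in $H^2\times H^1$, and their integrated forms extend by density.

Define
\[
Q_t(\bs u):=\int\big(\dot u^2+2\dot u\,\zeta\cdot\nabla u+|\nabla u|^2+(1+W)u^2\big)\ud x.
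\]
Along a solution, integration by parts gives
\begin{equation}\label{eq:dQ}
\begin{aligned}
\ddt Q_t(\bs u)=\int\Big(&(\partial_tW+\zeta\cdot\nabla W)u^2+2\dot u\,\partial_t\zeta\cdot\nabla u-2\sum_{i,l}\partial_i\zeta_l\,\partial_iu\,\partial_lu\\
&+\operatorname{div}\zeta\,\big(|\nabla u|^2+(1+W)u^2-\dot u^2\big)\Big)\ud x=O(\eta\|\bs u\|^2).
\end{aligned}
\end{equation}

Next, let $\bs z_{j,k}^\pm:=\psi_j\cY_{k,\beta_j}^\mp(\cdot-y_j)$, $a_{j,k}^\pm:=\omega(\bs u,\bs z_{j,k}^\pm)$ and $\alpha_t^\pm\bs u:=(a_{j,k}^\pm)_{j,k}$. The supports of the $\psi_j$ are disjoint, so the operators $\alpha_t^\pm:X\to Y$ are uniformly bounded. Write \eqref{eq:kg} as $\partial_t\bs u=\cA(t)\bs u$. Then $\ddt\omega(\bs u,\bs z)=\omega(\bs u,\partial_t\bs z-\cA(t)\bs z)$, and \eqref{eq:eigen} yields
\[
\partial_t\bs z_{j,k}^\pm-\cA(t)\bs z_{j,k}^\pm=\pm\frac{\nu_k}{\gamma_j}\bs z_{j,k}^\pm+O_{L^2\times L^2}(\eta),
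\]
with an error supported in $\supp\psi_j$. Using again the disjointness of the supports, we obtain
\begin{equation}\label{eq:da}
\sum_{j,k}\Big|\ddt a_{j,k}^\pm\mp\frac{\nu_k}{\gamma_j}a_{j,k}^\pm\Big|^2\lesssim\eta^2\|\bs u\|^2.
\end{equation}

Let $\widetilde Q_t(\bs u):=Q_t(\bs u)+C_1\|\alpha_t^+\bs u\|^2+C_1\|\alpha_t^-\bs u\|^2$ and $p:=\dot u+\zeta\cdot\nabla u$. We have
\[
Q_t(\bs u)=Q_t(\psi_*\bs u)+\sum_jQ_{\beta_j}\big((\psi_j\bs u)(\cdot+y_j)\big)+O(\eta\|\bs u\|^2).
\]
The first term is at least $\|\psi_*p\|_{L^2}^2-O(\eta\|\bs u\|^2)$, and Lemma~\ref{lem:coer} applies to the terms of the sum. This gives the first of the two bounds
\[
\widetilde Q_t(\bs u)\ge C_1^{-1}\|p\|_{L^2}^2-C\eta\|\bs u\|^2,\qquad
\widetilde Q_t(\bs u)\ge(1-\beta_*)\|\bs u\|^2-C\|u\|_{L^2}^2.
\]
The second one follows from the boundedness of $W$. Let $\delta>0$ be small and $\eta\ll\delta^2$. Averaging the two bounds with the weights $1-\delta^2/C$ and $\delta^2/C$, we see that the functionals
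\[
I_t^+(\bs u):=\|\alpha_t^+\bs u\|,\qquad I_t^-(\bs u):=\big(\widetilde Q_t(\bs u)+\delta^2\|u\|_{L^2}^2\big)^{1/2}
\]
are well defined and satisfy
\begin{equation}\label{eq:Iequiv}
\|p\|_{L^2}+\delta\|\bs u\|\lesssim I_t^-(\bs u)\lesssim\|\bs u\|.
\end{equation}
In particular, \eqref{eq:norm} and \eqref{eq:alpha} hold. Since $\ddt\|u\|_{L^2}^2=2\langle u,p\rangle+O(\eta\|\bs u\|^2)$, the estimates \eqref{eq:dQ}, \eqref{eq:da} and \eqref{eq:Iequiv} give
\begin{equation}\label{eq:diff}
\ddt(I^-)^2\le C(\delta+\eta\delta^{-2})(I^-)^2+C(I^+)^2,\qquad
\ddt(I^+)^2\ge2\mu(I^+)^2-C\eta\delta^{-2}(I^-)^2.
\end{equation}

It remains to find $F$. For fixed $j$, the functionals $a_{j,1}^+,\ldots,a_{j,K}^+$ at time $0$ are scalar products in $L^2\times L^2$ with vectors which are bounded in $X$ and supported in $\supp\psi_j$. Their Gram matrix differs by $O(\eta)$ from that of $(\cY_{k,\beta_j}^-)_k$. The latter is uniformly invertible, by linear independence and compactness in $\beta$. Hence $\alpha_0^+$ has a linear right inverse of norm $O(1)$. By \eqref{eq:Iequiv}, its range $F$ is contained in $\Vu(c_3,0)$ if $c_3$ is small, independently of $\delta$ and $\eta$.

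Choose first $c_3$ and $\delta$ small, then $c_4:=c_3/2$, and finally $\eta$ small. By \eqref{eq:diff}, the assumptions of Lemma~\ref{lem:cont} hold with $a=\eee^\epsilon$ and $b=\eee^{\mu-\epsilon}$. By \eqref{eq:da}, the map $t\mapsto\alpha_t^+T(t,0)$ is locally Lipschitz in the operator norm. Proposition~\ref{prop:cont} finishes the proof.
\end{proof}

\end{document}
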